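\documentclass[11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{claim}[theorem]{Claim}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}
\newtheorem{example}[theorem]{Example}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cH}{\mathcal{H}}
\newcommand{\grid}{\tfrac1N\Z^n}
\DeclareMathOperator{\Str}{Str}
\DeclareMathOperator{\Rat}{Rat}

\title{How Many Sections Determine Definability\\ in the Theory of Real Addition?}
\author{Claude}
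\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A point is singular for $X\subseteq\R^n$ if in no neighborhood of it $X$ is a union of parallel lines. B\`es and Choffrut proved that $X$ is definable in $\langle\R,+,<,1\rangle$ if and only if its singular points are finite in number and rational, and all its rational sections are definable.

We show that $2n-1$ sections suffice, and that for $n\ge2$ no $2n-2$ rational hyperplanes do, whatever their position. The same holds for polyhedral relations with coefficients in any proper subfield of $\R$, while for real coefficients the exact number is $n$. We also prove the corresponding characterization for $\langle\R,+,<,\Z\rangle$, where infinitely many sections are needed when $n\ge3$.

We deduce definable criteria which apply to every relation, with no hypothesis on rational points. In any decidable expansion of $\langle\R,+,<,1\rangle$, both definability problems are Turing equivalent to deciding whether a definable real is rational. They are decidable for relations recognized by automata in a Pisot base, but in general they can have any computably enumerable degree.
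\end{abstract}

\section{Introduction}

Muchnik \cite{Muc} characterized the relations definable in Presburger arithmetic by two conditions, one on their sections and one on their local behavior. His criterion can be written as a single sentence about the relation, so it becomes an algorithm in every decidable expansion of $\langle\Z,+,<\rangle$.

B\`es and Choffrut \cite{BC21,BC22} carried this approach over to the structures
\[
\cS=\langle\R,+,<,1\rangle\qquad\text{and}\qquad\cL=\langle\R,+,<,\Z\rangle .
\]
The main theorem of \cite{BC22} states that an arbitrary relation $X\subseteq\R^n$ is $\cS$-definable if and only if three conditions hold. These are (FSP): $X$ has finitely many singular points; (RSP): these points are rational; and (DS): each section obtained by giving one coordinate a rational value is $\cS$-definable. They derive definable criteria and decision procedures for $\cS$- and $\cL$-definability under a further hypothesis (RP): every nonempty relation definable in the ambient structure has a rational point.

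Condition (DS) is an infinite list of requirements, and we first determine how many of them are needed. Two sections in each of $n-1$ coordinate directions, placed on either side of the singular points, and one section in the last direction are enough (Theorem~\ref{th:main}). For $n\ge2$ the number $2n-1$ cannot be lowered, even with oblique hyperplanes (Theorem~\ref{th:lower}). Both results hold with any proper subfield of $\R$ in place of $\Q$. If arbitrary real coefficients are allowed, then the $n$ coordinate hyperplanes suffice, wherever the singular points lie (Theorem~\ref{th:real}). A bounded relation needs no section at all.

The proof does not use the theorem of \cite{BC22}. We attach to each point the largest affine subspace along which $X$ is locally invariant, called its \emph{support}. Supports of dimension at least two are spanned by smaller supports and by supports of sections. This reduces the problem to a question about lines.

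In \cite{BC22}, $\cL$-definability is treated by cutting the relation into unit cubes. We give a characterization by singular points and sections in this case too (Theorem~\ref{th:L}). For $n\ge3$, the sections at the values of a set $C\subseteq\Q$ are sufficient exactly when $C$ is unbounded above and below and has unbounded denominators.

We then turn to (RP). There is one sentence which says, of an arbitrary relation, that it is polyhedral with real coefficients. When it holds, one formula defines a finite set of generators for the least possible field of coefficients (Theorem~\ref{th:def}). Consequently, in every decidable expansion of $\cS$, deciding $\cS$- or $\cL$-definability is exactly as hard as deciding whether a definable real is rational (Theorem~\ref{th:dec}). This gives decidability for automata in a non-integer Pisot base, where (RP) fails. One cannot ask for unconditional decidability: every computably enumerable degree occurs, already in decidable expansions of $\cL$ by one unary predicate (Theorem~\ref{th:undec}).

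Section~\ref{sec:prelim} fixes the notation and Section~\ref{sec:local} develops the properties of supports. The characterizations and their optimality are proved in Section~\ref{sec:char}. Section~\ref{sec:def} gives the definable criteria and Section~\ref{sec:dec} their consequences for decidability.

\subsubsection*{Other related work.}
Describing a polyhedron by its local cones is classical in computational geometry \cite{BN}, and for polyhedra our supports correspond to the affine hulls of the faces used there. Dumortier, Gyssens, Vandeurzen and Van Gucht \cite{DGVV} proved that semilinearity is decidable for semialgebraic sets. Our criterion uses no multiplication and assumes nothing about the relation. Benedikt and Keisler \cite{BK} study which properties of a set already known to be semilinear are first-order expressible. Walsberg \cite{Wal} generalizes the result of \cite{BC21} that no structure lies strictly between $\cS$ and $\cL$, and Finkel and Leroux \cite{FL} describe the functions definable in additive theories.

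\section{Preliminaries}\label{sec:prelim}

We write $|x|$ for the maximum norm and $B(x,r)$ for the open ball. \emph{Definable} always means definable without parameters. The letter $K$ denotes a subfield of $\R$.

A \emph{flat} is a nonempty affine subspace $A$, and $\vec A$ is its direction. A flat \emph{crosses} a hyperplane if it meets it without being contained in it. A \emph{$K$-form} is an affine map $\R^n\to\R$ with coefficients in $K$. A \emph{$K$-flat} is a flat defined by the vanishing of $K$-forms or, equivalently, the affine hull of a nonempty subset of $K^n$.

A finite set $\cF$ of forms partitions $\R^n$ into convex \emph{cells}: two points are in the same cell if each form has the same sign ($-$, $0$ or $+$) at both. A relation is \emph{$K$-polyhedral} if it is a union of cells of a finite set of $K$-forms. For $K=\R$ we simply say \emph{polyhedral}.

\begin{theorem}[\cite{FR}]\label{th:FR}
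A relation is $\cS$-definable if and only if it is $\Q$-polyhedral.
\end{theorem}

\begin{theorem}[{\cite[Theorem 7]{BFL}}]\label{th:BFL}
For $X\subseteq\R^n$ and $a\in\Z^n$ put $X^a=(X-a)\cap[0,1)^n$. Then $X$ is $\cL$-definable if and only if there are finitely many distinct sets $X^a$, each of them is $\Q$-polyhedral, and each set $\{b\in\Z^n\mid X^b=X^a\}$ is definable in $\langle\Z,+,<\rangle$.
\end{theorem}

Let $H_{i,c}=\{x\in\R^n\mid x_i=c\}$. The set $X\cap H_{i,c}$ is a \emph{section} of $X$, and we regard it as a relation of arity $n-1$. Both relations of arity $0$ count as $K$-polyhedral.

\section{Local properties and supports}\label{sec:local}

Fix $n\ge1$ and an arbitrary $X\subseteq\R^n$. Strata, singular points and the relation $\sim$ come from \cite{BC21}. Lemmas~\ref{le:safe} to~\ref{le:section} are variants of facts in \cite[Section 3]{BC22}, and we include their short proofs.

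\subsection{Strata and supports}

Given a vector subspace $V$, we say that $X$ is \emph{$V$-invariant on} a set $B$ if $y\in X\leftrightarrow z\in X$ whenever $y,z\in B$ and $z-y\in V$.

\begin{definition}
The \emph{type} of a point $x$ is the germ of $X-x$ at the origin. We write $x\sim y$ if $x$ and $y$ have the same type, and a \emph{class} is a class of $\sim$.

A vector $v$ is a \emph{stratum} at $x$ if $X$ is $\R v$-invariant on some ball around $x$. The set $\Str(x)$ of strata depends only on the type of $x$. The point $x$ is \emph{singular} if $\Str(x)=\{0\}$. The \emph{support} of $x$ is $A(x)=x+\Str(x)$, and the \emph{supports of $X$} are the sets $A(x)$ for $x\in\R^n$.
\end{definition}

\begin{example}
A solid triangle in the plane has seven supports: its three vertices, the three lines carrying its sides, and the plane. The supports of a disk are the plane and the individual points of the boundary circle.
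\end{example}

\begin{lemma}\label{le:safe}
The set $\Str(x)$ is a vector space, and $X$ is $\Str(x)$-invariant on some open ball around $x$. Every $y$ in this ball satisfies $\Str(x)\subseteq\Str(y)$. If moreover $y\in A(x)$, then $y\sim x$.
\end{lemma}

\begin{proof}
Choose strata $v_1,\dots,v_d$ forming a basis of the span $V$ of $\Str(x)$, and a radius $r$ valid for all of them. If $y,z$ are close enough to $x$ and $z-y=\sum t_kv_k$, then the polygonal path from $y$ to $z$ with steps $t_kv_k$ stays in $B(x,r)$. So $X$ is $V$-invariant on a smaller open ball, and all the assertions follow.
\end{proof}

\begin{lemma}\label{le:connected}
Let $A=A(x)$ and let $E$ be the class of $x$.
\begin{enumerate}
\item The set $E\cap A$ is open in $A$ and its points have support $A$. Each point of its boundary in $A$ has a support strictly contained in $A$.
\item Let $D\subseteq A$ be connected and contain no point whose support is strictly contained in $A$. If $D$ meets $E$, then $D\subseteq E$.
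\end{enumerate}
\end{lemma}

\begin{proof}
A point $y\in E\cap A$ has support $y+\Str(x)=A$, so $E\cap A$ is open in $A$ by Lemma~\ref{le:safe}. Let $z$ be a boundary point; then $z\notin E$. Lemma~\ref{le:safe}, applied at $z$, gives $\Str(z)\subseteq\Str(x)$, hence $A(z)\subseteq A$. In case of equality the same lemma would give $z\in E$. This proves (1), and (2) follows because $D$ avoids the boundary.
\end{proof}

\subsection{Restriction to a hyperplane}

The above notions make sense for $X\cap H$ as a subset of a hyperplane $H$. When we speak of types, singular points or supports of a section, we always mean them in this sense. Let $A_H(y)\subseteq H$ denote the support of $y$ for $X\cap H$.

\begin{lemma}\label{le:section}
For $y\in H$ we have $A(y)\cap H\subseteq A_H(y)$. If $A(y)$ crosses $H$, then equality holds, and the type of $y$ is determined by $\Str(y)$ and the type of $y$ for $X\cap H$.
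\end{lemma}

\begin{proof}
The inclusion is clear. Suppose that $v\in\Str(y)\setminus\vec H$, and let $\pi$ be the projection onto $\vec H$ along $v$. For small $w$ we have $y+w\in X\leftrightarrow y+\pi(w)\in X$. This determines the type of $y$. Since $\pi(w+tu)=\pi(w)+tu$ for $u\in\vec H$, it also shows that every stratum of $X\cap H$ at $y$ is a stratum of $X$.
\end{proof}

\subsection{Supports of definable relations}

Suppose that $X$ is a union of cells of $\cF$. Let $F(x)$ be the common zero set of the forms of $\cF$ that vanish at $x$. Only these forms change sign near $x$. Hence two points of the same cell have the same type, and
\begin{equation}\label{eq:F}
x\in F(x)\subseteq A(x).
\end{equation}

\begin{proposition}\label{pr:supports}
A relation is $K$-polyhedral if and only if it has finitely many supports and all of them are $K$-flats.
\end{proposition}

\begin{proof}
Let $X$ be a union of cells of a finite set of $K$-forms, and let $A$ be a support. By Lemma~\ref{le:connected} and \eqref{eq:F}, a nonempty open subset of $A$ is covered by flats $F(y)$ contained in $A$. There are finitely many flats $F(y)$, so one of them equals $A$. They are all $K$-flats, which proves necessity.

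Conversely, choose a finite set $\cF$ of $K$-forms such that each support is the zero set of a subset of $\cF$. The cell of any point $x$ is then contained in $A(x)$. By Lemma~\ref{le:safe}, membership in $X$ is locally constant on each cell. Cells are connected, so $X$ is a union of cells.
\end{proof}

\begin{lemma}\label{le:L}
Let $X$ be $\cL$-definable. On each bounded set, $X$ agrees with a $\Q$-polyhedral relation. It has finitely many classes, and each of them is $\cL$-definable. There is an integer $N\ge1$ such that every support is a $\Q$-flat meeting $\grid$.
\end{lemma}

\begin{proof}
Theorem~\ref{th:BFL} gives the first assertion. It also shows that the sets $(X-a)\cap[-1,2)^n$, for $a\in\Z^n$, are $\Q$-polyhedral and finite in number. Up to translation by $a$, such a set has the same types and supports at the points of $[0,1)^n$ as $X$ has at the points of $a+[0,1)^n$. Thus the supports of $X$ are integer translates of finitely many $\Q$-flats, there are finitely many classes, and each class has a rational point. As $\sim$ is $\cL$-definable, so is each class.
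\end{proof}

\section{Characterizations by singular points and sections}\label{sec:char}

\subsection{Polyhedral relations}

We begin with the reduction to supports of dimension at most one.

\begin{proposition}\label{pr:span}
Let $\cH$ be a set of hyperplanes such that no nonzero vector is parallel to all of them. Call a flat \emph{basic} if it is a support of $X$ of dimension at most $1$, or a support of $X\cap H$ for some $H\in\cH$. Then every support of $X$ is the affine hull of the union of the basic flats it contains.
\end{proposition}

\begin{proof}
We use induction on the dimension of the support $A$, which we may take to be at least $2$. Suppose that all basic flats contained in $A$ lie in a hyperplane $A'$ of $A$. By induction, so do all supports of $X$ strictly contained in $A$.

By Lemma~\ref{le:connected}(1), some $x\in A\setminus A'$ has support $A$. Since $\dim A'\ge1$, there is a line $L$ through $x$ parallel to $A'$. It lies in $A\setminus A'$, so all its points have support $A$ by Lemma~\ref{le:connected}(2). The line $L$ crosses some $H\in\cH$, say at $y$. By Lemma~\ref{le:section}, $A\cap H=A_H(y)$ is a basic flat. It is contained in $A$ and contains $y\notin A'$, a contradiction.
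\end{proof}

\begin{lemma}\label{le:lines}
Every support $L$ of dimension $1$ is of at least one of the following kinds:
\begin{enumerate}
\item[(a)] $L$ contains two singular points;
\item[(b)] all points of $L$ have support $L$;
\item[(c)] $L$ contains an open half-line whose origin is singular and whose points have support $L$.
\end{enumerate}
If $L$ crosses a hyperplane $H$ at a point with support $L$, then this point is singular for $X\cap H$.
\end{lemma}

\begin{proof}
If $L=A(x)$ contains at most one singular point, remove that point and apply Lemma~\ref{le:connected}(2) to the component of $x$. The last assertion follows from Lemma~\ref{le:section}.
\end{proof}

\begin{theorem}\label{th:real}
Let $c_1,\dots,c_n$ be any reals. A relation $X\subseteq\R^n$ is polyhedral if and only if it has finitely many singular points and the $n$ sections $X\cap H_{i,c_i}$ are polyhedral.
\end{theorem}

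For $n\ge2$, fewer than $n$ hyperplanes never suffice. They are all parallel to some nonzero vector $v$, so there is an infinite, locally finite family of lines of direction $v$ which miss them. The union of these lines has no singular point and has infinitely many supports.

\begin{proof}
Necessity follows from Proposition~\ref{pr:supports}. For sufficiency, Propositions~\ref{pr:supports} and~\ref{pr:span} leave us to show that there are finitely many supports of dimension $1$. This is clear for kind (a). A support of kind (b) crosses one of the $n$ hyperplanes, so it equals $A(y)$ for one of the finitely many singular points $y$ of the sections.

Suppose that there are infinitely many supports of kind (c). Infinitely many of the half-lines then share an origin $s$, and their unit direction vectors accumulate at some $u$. Let $t>0$. Every neighborhood of $s+tu$ contains two points whose spaces of strata are distinct and of dimension $1$. By Lemma~\ref{le:safe}, the point $s+tu$ is singular. This gives infinitely many singular points, a contradiction.
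\end{proof}

For $I\subseteq\{1,\dots,n\}$, let $X_I\subseteq\R^I$ be obtained from $X$ by setting the coordinates outside $I$ to $0$. Induction on $n$ gives a statement about singular points alone.

\begin{corollary}\label{co:coordinate}
A relation $X$ is polyhedral if and only if $X_I$ has finitely many singular points for every nonempty $I\subseteq\{1,\dots,n\}$.
\end{corollary}

\subsection{$\cS$-definable relations and other fields of coefficients}

For $K=\Q$, the next theorem characterizes $\cS$-definability. It contains the main theorem of \cite[Section 4.2]{BC22}.

\begin{theorem}\label{th:main}
Let $a_i<b_i$ $(1\le i<n)$ and $c$ be elements of $K$. Let $X\subseteq\R^n$ be a relation whose singular points $x$ all satisfy $a_i<x_i<b_i$ for $1\le i<n$. Then $X$ is $K$-polyhedral if and only if the following hold.
\begin{description}
\item[\rm(FSP)] $X$ has finitely many singular points.
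\item[\rm(KSP)] The singular points belong to $K^n$.
\item[\rm(FS)] The $2n-1$ sections of $X$ by $H_{i,a_i}$, $H_{i,b_i}$ $(1\le i<n)$ and $H_{n,c}$ are $K$-polyhedral.
\end{description}
\end{theorem}

\begin{proof}
Necessity follows from Proposition~\ref{pr:supports}. Assume the three conditions. By Theorem~\ref{th:real}, $X$ has finitely many supports. The supports of the $2n-1$ sections are $K$-flats of $\R^n$; in particular their singular points lie in $K^n$. By Propositions~\ref{pr:supports} and~\ref{pr:span}, it remains to show that every support $L$ of dimension $1$ is a $K$-flat. We use Lemma~\ref{le:lines}. Kind (a) is clear.

Suppose that $L$ is parallel to the last axis. Then it suffices to find one point of $K^n$ on $L$. For kind (b) take the point $L\cap H_{n,c}$, and for kind (c) take the origin of the half-line.

Otherwise some $x_i$ with $i<n$ is nonconstant on $L$, and we find two points of $K^n$ on $L$. For kind (b) take $L\cap H_{i,a_i}$ and $L\cap H_{i,b_i}$. For kind (c), the half-line starts strictly between these two hyperplanes, so it crosses one of them. Take its origin and the crossing point.
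\end{proof}

If $X$ is bounded, all the hyperplanes can be chosen to miss it.

\begin{corollary}\label{co:bounded}
A bounded relation is $K$-polyhedral if and only if it satisfies {\rm(FSP)} and {\rm(KSP)}.
\end{corollary}

\subsection{Optimality of the number of sections}

No smaller family of hyperplanes can replace the one in (FS), even if it is chosen with knowledge of the singular points.

\begin{theorem}\label{th:lower}
Let $n\ge2$ and $K\ne\R$. Let $S\subseteq K^n$ be finite, and let $H_1,\dots,H_m$ be hyperplanes which are $K$-flats, with $m\le2n-2$. There is a relation $X$ which is not $K$-polyhedral, whose set of singular points is $S$, and which meets each $H_j$ in a finite subset of $K^n$.
\end{theorem}

The geometric fact behind this is akin to Snurnitsyn's theorem \cite{Snu} that some line meets the union of $2n$ given hyperplanes of complex projective $n$-space in at most two points. We split the hyperplanes into two groups by means of a valuation, a device used for flexible graphs by Grasegger, Legersk\'y and Schicho \cite{GLS}.

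\begin{proof}
It suffices to find a line $L$ which is not a $K$-flat and such that each $L\cap H_j$ is empty or a point of $K^n$. Indeed, the symmetric difference of $L$ and $S$ then has singular set $S$, and $L$ is one of its supports. Write $H_j=\{f_j=0\}$ with $f_j$ a $K$-form. We shall use that $\R\setminus K$ is dense in $\R$.

Suppose first that the linear parts of the $f_j$ have a common zero $v\ne0$, which we may take in $K^n$. Choose a nonzero linear $K$-form $\varphi$ with $\varphi(v)=0$, and a point $p$ outside all the $H_j$ with $\varphi(p)\notin K$. Then $L=p+\R v$ is as required. So assume from now on that $1,f_1,\dots,f_m$ span the space of all forms, which has dimension $n+1$.

\begin{claim}
There is $J\subseteq\{1,\dots,m\}$ such that the real vector spaces $U=\operatorname{span}(f_j\mid j\in J)$ and $U'=\operatorname{span}(1,\,f_j\mid j\notin J)$ satisfy:
\begin{enumerate}
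\item[(i)] $1\notin U$, and $f_j\notin U$ for $j\notin J$;
\item[(ii)] $\dim U'\le n-1$, and $f_j\notin U'$ for $j\in J$.
\end{enumerate}
\end{claim}

\begin{proof}
Choose $o\in K^n$ outside all the $H_j$, and rescale so that $f_j(o)=1$. The $m$ equations $f_j(x)f_j(y)=1$ define an algebraic subset of $\CC^{2n}$ containing $(o,o)$. Let $Y$ be an irreducible component. Its dimension is at least $2n-m\ge2$.

Let $\xi,\eta\in\CC(Y)^n$ be the two tuples of coordinate functions, and put $u_j=f_j(\xi)$. Then $f_j(\eta)=u_j^{-1}$. By the spanning assumption the $u_j$ generate the field $\CC(Y)$ over $\CC$. So two of them, say $u_1$ and $u_2$, are algebraically independent. The weighted order of vanishing at the origin is a valuation $\nu$ of $\CC(u_1,u_2)$, trivial on $\CC$, with $\nu(u_1)=1$ and $\nu(u_2)=2$. By Chevalley's extension theorem it extends to $\CC(Y)$, possibly with a larger value group. Put $J=\{j\mid\nu(u_j)>0\}$.

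Every $g\in U$ satisfies $\nu(g(\xi))>0$, which gives (i). Every $g\in U'$ satisfies $\nu(g(\eta))\ge0$. On the other hand, $\nu(g(\eta))<0$ if $g=f_j$ with $j\in J$. This also holds if $g$ is a nontrivial linear combination of $f_1$ and $f_2$, since $f_1(\eta)$ and $f_2(\eta)$ have distinct negative values. Hence $U'$ has codimension at least $2$, and (ii) follows.
\end{proof}

By (i), the set $\bigcap_{j\in J}H_j$ is a $K$-flat contained in no $H_j$ with $j\notin J$. Choose a point $p\in K^n$ on it and outside these hyperplanes. By (ii), the space $W=\bigcap_{j\notin J}\vec H_j$ has dimension at least $2$ and is contained in no $\vec H_j$ with $j\in J$. It has a basis in $K^n$. Choose $v\in W\setminus\bigcup_{j\in J}\vec H_j$ whose first two coordinates in this basis have a ratio outside $K$. The line $L=p+\R v$ is not a $K$-flat. It meets $H_j$ exactly in $p$ if $j\in J$, and misses $H_j$ otherwise.
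\end{proof}

\subsection{$\cL$-definable relations}

\begin{theorem}\label{th:L}
Let $C\subseteq\Q$ be unbounded above and below, and have unbounded denominators. A relation $X\subseteq\R^n$ is $\cL$-definable if and only if the following hold.
\begin{description}
\item[\rm(PSP)] The singular points form finitely many classes. There is $N\ge1$ such that each of these classes has the form $\frac1N\Sigma$, with $\Sigma\subseteq\Z^n$ definable in $\langle\Z,+,<\rangle$.
\item[\rm(LS)] The sections $X\cap H_{i,c}$, for $1\le i\le n$ and $c\in C$, are $\cL$-definable.
\end{description}
\end{theorem}

For $n\ge3$, the equivalence fails for every other set $C\subseteq\Q$.
\begin{itemize}
\item Let $C$ be bounded above. Take a half-line of direction $(\sqrt2,1,\dots,1)$ starting at a rational point whose coordinates exceed all elements of $C$. It satisfies (PSP) and (LS), but is not $\cL$-definable by Lemma~\ref{le:L}. The case where $C$ is bounded below is symmetric.
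\item Let $C\subseteq\frac1N\Z$. Given $U\subseteq\Z$, draw a line through each $p\in\grid$, with direction $(1,\dots,1,1)$ if $N(p_1-p_2)\in U$ and $(1,\dots,1,-1)$ otherwise. The function $x_1-x_2$ is constant on each line, so distinct lines are disjoint. The family is locally finite, so its union has no singular point. The section of the union by $H_{i,c}$, for $c\in C$, is $\grid\cap H_{i,c}$. As $U$ varies we obtain uncountably many relations satisfying (PSP) and (LS), and only countably many can be $\cL$-definable.
\end{itemize}

\begin{proof}[Proof of Theorem~\ref{th:L}]
Necessity follows from Lemma~\ref{le:L} and Theorem~\ref{th:BFL}. Assume (PSP) and (LS).

\begin{claim}\label{cl:local}
On each bounded set, $X$ agrees with a $\Q$-polyhedral relation.
\end{claim}

\begin{proof}
Let $a<b$ be in $C$ and put $D=[a,b]^n$. Let $y$ be a singular point of $X\cap D$; then $y\in D$. Let $F$ be the intersection of those hyperplanes $H_{i,a}$, $H_{i,b}$ which contain $y$, with $F=\R^n$ if there are none. Every stratum of $X$ at $y$ parallel to $F$ is a stratum of $X\cap D$. Hence $A(y)\cap F=\{y\}$, where supports refer to $X$.

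If $A(y)\subseteq F$, then $y$ is singular for $X$, so $y\in D\cap\grid$. Otherwise $A(y)$ crosses one of the hyperplanes $H$ defining $F$, and $\{y\}=A_H(y)\cap F$ by Lemma~\ref{le:section}. By (LS), Lemma~\ref{le:L} and Proposition~\ref{pr:supports}, the map $A_H$ takes finitely many values on $D\cap H$, all of them $\Q$-flats. So there are finitely many possible points $y$, all rational. By Corollary~\ref{co:bounded}, $X\cap D$ is $\Q$-polyhedral. Every bounded set lies in such a cube $D$.
\end{proof}

\begin{claim}\label{cl:finite}
There are finitely many classes. After replacing $N$ by a multiple, every support meets $\grid$.
\end{claim}

\begin{proof}
Fix $a<b$ in $C$. By Lemma~\ref{le:L}, the $2n$ sections by the $H_{i,a}$ and $H_{i,b}$ have finitely many types, and we may assume that all their supports meet $\grid$.

Let $A$ be a support of $X$ which is minimal for inclusion and has dimension $d\ge1$. By Lemma~\ref{le:connected}, all its points have support $A$ and the same type. If $x_i$ is nonconstant on $A$, then $A\cap H_{i,a}$ and $A\cap H_{i,b}$ are supports of sections. Thus $A$ meets $\grid$. Singular points lie in $\grid$, and every support contains a minimal one, so the second assertion follows.

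Moreover there are finitely many possibilities for $\vec A$. If $d=1$, choose $i$ at which a direction vector of $A$ has largest absolute value. The difference of the points $A\cap H_{i,b}$ and $A\cap H_{i,a}$ spans $\vec A$, lies in $\grid$ and has norm $b-a$. If $d\ge2$, consider the spaces $\vec A\cap H_{i,0}$ with $x_i$ nonconstant on $A$. They are hyperplanes of $\vec A$ with intersection $\{0\}$, so two of them are distinct and span $\vec A$. Each is one of the finitely many spaces of strata of the $2n$ sections. By Lemma~\ref{le:section} and (PSP), the points with minimal support therefore have finitely many types.

Now let $E$ be any class. Its closure $\overline E$ is a union of classes. Choose $y\in\overline E$ with $\dim A(y)$ as small as possible. Then $A(y)$ is a minimal support. Otherwise the class of $y$ would not contain $A(y)$, and Lemma~\ref{le:connected}(1) would give a point of its closure, hence of $\overline E$, with smaller support. By Claim~\ref{cl:local}, a point lies in the closures of only finitely many classes, and these classes depend only on its type. So there are finitely many classes $E$.
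\end{proof}

Since $X$ is a union of classes, it remains to prove that every class $E$ is $\cL$-definable. Let $V$ be the common space of strata of its points. By Claim~\ref{cl:local}, all spaces of strata are $\Q$-flats. We use induction on $d=\dim V$. The case $d=0$ is (PSP), so let $d\ge1$.

The set $Z=\{x\mid\dim A(x)<d\}$ is closed by Lemma~\ref{le:safe}. It is $\cL$-definable by induction and Claim~\ref{cl:finite}, and it is disjoint from $E$. Lemma~\ref{le:connected}(2) gives:
\begin{equation}\label{eq:star}
\text{a connected subset of $(x+V)\setminus Z$ which meets $E$ is contained in $E$.}
\end{equation}
We express the condition $x\in E$, for $x\notin Z$, separately in two $\cL$-definable cases.

\medskip\noindent\underline{Case 1: $x+V$ meets $Z$.}
For $y\in Z$ put
\[
\Gamma(y)=\{u\mid y+tu\in E\text{ for all sufficiently small }t>0\}.
\]
This set depends only on the class of $y$, and it is $\Q$-polyhedral. Indeed, near $y$ the relation $X$ is a union of cells of finitely many $\Q$-forms, and for small $t>0$ the cell of $y+tu$ depends only on the signs of their linear parts at $u$. Hence the relation $\{(y,u)\mid y\in Z,\ u\in\Gamma(y)\}$ is $\cL$-definable.

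Let $y$ be any point of $(x+V)\cap Z$ nearest to $x$. The segment $[x,y)$ avoids $Z$. By \eqref{eq:star}, we have $x\in E$ if and only if $x-y\in\Gamma(y)$. This is an $\cL$-definable condition on $x$.

\medskip\noindent\underline{Case 2: $x+V$ misses $Z$.}
We first choose a section, independently of $x$. Fix $i$ with $V\not\subseteq H_{i,0}$, and let $\tau$ be the trace on $H_{i,0}$ of the type of $E$. By Lemma~\ref{le:section}, the space of strata of $\tau$ is $V_0=V\cap H_{i,0}$, of dimension $d-1$.

Consider the finitely many spaces of strata $V'$ of $X$ with $V\cap V'\subseteq H_{i,0}$. For each of them, write the $i$th coordinate function as $\varphi+\varphi'$, where $\varphi$ and $\varphi'$ are linear $\Q$-forms vanishing on $V$ and on $V'$ respectively. The numbers $\varphi(p)+\varphi'(p')$, for $p,p'\in\grid$, have bounded denominators. Choose $c\in C$ different from all these numbers, for all $V'$, and put $H=H_{i,c}$.

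We claim that $x\in E$ if and only if $x+V$ meets $\grid$ and contains a point $y\in H$ whose type for $X\cap H$ is $\tau$. This condition is $\cL$-definable by (LS) and Lemma~\ref{le:L}. It is necessary by \eqref{eq:star} and Claim~\ref{cl:finite}.

Suppose that it holds, and put $V'=\Str(y)$. We have $\dim V'\ge d$ because $y\notin Z$, and $V'\cap H_{i,0}\subseteq V_0$ by Lemma~\ref{le:section}. So $\dim V'=d$ and $V'\cap H_{i,0}=V_0$. If $V'\ne V$, then $V\cap V'=V_0$. In that case take $p,p'\in\grid$ with $p\in y+V$ and $p'\in y+V'$, the latter by Claim~\ref{cl:finite}. We get $c=y_i=\varphi(p)+\varphi'(p')$, contrary to the choice of $c$. Thus $V'=V$. Lemma~\ref{le:section} now gives $y\in E$, and \eqref{eq:star} gives $x\in E$.
\end{proof}

\section{Definable criteria for arbitrary relations}\label{sec:def}

\subsection{Quasi-singular points}

The definition of a stratum involves scalar multiplication. B\`es and Choffrut \cite[Section 5.1]{BC22} avoid it by introducing quasi-singular points. We use a variant of their notion, which we need for polyhedra with arbitrary real coefficients.

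\begin{definition}
For $r>0$ let
\[
\Pi(x,r)=\{v\mid |v|\le r\text{ and }\forall y\in B(x,r)\ (y\in X\leftrightarrow y+v\in X)\}.
\]
The point $x$ is \emph{quasi-singular} if there is no $r>0$ for which $\Pi(x,r)$ is different from $\{0\}$, closed, and stable under taking midpoints. Let $Q(X)$ be the set of quasi-singular points.
\end{definition}

The set $Q(X)$ is defined in $\langle\R,+,<,X\rangle$ by a formula independent of $X$.

\begin{lemma}\label{le:quasi}
Every singular point is quasi-singular. The converse holds if $X$ is polyhedral.
\end{lemma}

\begin{proof}
If $x\notin Q(X)$, then some $\Pi(x,r)$ is convex and contains $0$ and a vector $v\ne0$. Two points of $B(x,|v|/2)$ on a line parallel to $v$ can be written $y$ and $y+tv$ with $0\le t<1$. As $tv\in\Pi(x,r)$, the vector $v$ is a stratum at $x$.

Now let $X$ be a union of cells of $\cF$. Choose $r$ such that on $B(x,2r)$ the relation $X$ is $\Str(x)$-invariant and the forms of $\cF$ which are nonzero at $x$ do not vanish. Then $\Pi(x,r)$ contains all strata of norm at most $r$. Conversely, let $v\in\Pi(x,r)$. Then $x+v\sim x$. Also $x\in F(x+v)$ by the choice of $r$, so \eqref{eq:F} gives $v\in\Str(x+v)=\Str(x)$. Hence $\Pi(x,r)$ is a closed ball of $\Str(x)$, and $x\notin Q(X)$ unless $x$ is singular.
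\end{proof}

\subsection{Defining polyhedrality and the field of coefficients}

No sentence of $\langle\R,+,<,1,X\rangle$ expresses $\cS$-definability for all $X$, since applying it to singletons would define $\Q$ in $\cS$ \cite[Section 5.3]{BC22}. The next theorem shows that the rationality of finitely many numbers is all that escapes.

\begin{theorem}\label{th:def}
From $n$ one can compute a sentence $\Phi_n$ and a formula $\gamma_n(t)$, in the signature $\{+,<,1,X\}$, such that the following hold for every $X\subseteq\R^n$.
\begin{enumerate}
\item $\Phi_n$ is true if and only if $X$ is polyhedral.
\item If $X$ is polyhedral, then $\gamma_n$ defines a finite set $G(X)\subseteq\R$, and for every subfield $K$ the relation $X$ is $K$-polyhedral if and only if $G(X)\subseteq K$.
\end{enumerate}
In particular, $X$ is $\cS$-definable if and only if $\Phi_n$ is true and $G(X)\subseteq\Q$.
\end{theorem}

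\begin{proof}
A subset of $\R^k$ is finite exactly when it is bounded and the distances between its distinct points have a positive lower bound. This is a first-order condition. Let $\Phi_n$ say that $Q(X_I)$ is finite for every nonempty $I$. Then (1) follows from Lemma~\ref{le:quasi} and Corollary~\ref{co:coordinate}.

We define $G$ by induction on the arity, with $G=\emptyset$ in arity $0$. Let $X\subseteq\R^n$ be polyhedral, so that $Q(X)$ is its finite set of singular points. Put $\rho=1+\max\{|x|\mid x\in Q(X)\}$, with $\max\emptyset=0$. Let $G(X)$ consist of the coordinates of the points of $Q(X)$, together with the sets $G(Y)$ for the sections $Y$ of $X$ by $H_{i,-\rho}$, $H_{i,\rho}$ $(i<n)$ and $H_{n,0}$. This set is finite, and its description translates into a formula independent of $X$.

Each of the two conditions in (2) implies $Q(X)\subseteq K^n$, and hence $\rho\in K$. Granted this, they are equivalent by Theorem~\ref{th:main} and the induction hypothesis.
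\end{proof}

Under (RP) every finite definable set consists of rationals, and we recover the criterion of \cite[Section 5.3]{BC22}. The passage to $\cL$ follows the method of \cite[Section 5.4]{BC22}.

\begin{corollary}\label{co:defL}
From $n$ one can compute a sentence $\Psi_n$ and a formula $\delta_n(t)$, in the signature $\{+,<,\Z,X\}$, with the following property for every $X\subseteq\R^n$. If $\Psi_n$ is true, then $\delta_n$ defines a finite set; and $X$ is $\cL$-definable if and only if $\Psi_n$ is true and this set is contained in $\Q$.
\end{corollary}

\begin{proof}
Use the notation of Theorem~\ref{th:BFL}. The sentence $\Psi_n$ has three parts. The first says that for some $R$, every $X^a$ equals an $X^b$ with $|b|<R$. The second says that every $X^a$ satisfies $\Phi_n$. The third says that every set $\{b\in\Z^n\mid X^b=X^a\}$ is definable in $\langle\Z,+,<\rangle$. For this last part we relativize to $\Z$ Muchnik's sentence \cite{Muc}, which is computable from $n$ and holds in $\langle\Z,+,<,Y\rangle$ exactly when $Y\subseteq\Z^n$ is so definable. Finally let $\delta_n$ define $\bigcup_{a\in\Z^n}G(X^a)$, and apply Theorems~\ref{th:BFL} and~\ref{th:def}.
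\end{proof}

\section{Consequences for decidability}\label{sec:dec}

\subsection{Reduction to rationality}

For an expansion $\cM$ of $\cS$, let $\Rat(\cM)$ be the following problem: given a formula which defines a single real in $\cM$, decide whether this real is rational.

\begin{theorem}\label{th:dec}
Let $\cM$ be any expansion of $\cS$ with decidable theory. It is decidable whether a given $\cM$-definable relation is polyhedral. The problem of whether it is $\cS$-definable and the problem of whether it is $\cL$-definable are both Turing equivalent to $\Rat(\cM)$.
\end{theorem}

\begin{proof}
For the first assertion, substitute the given formula for $X$ in $\Phi_n$. If $\Phi_n$ holds, the decision procedure for $\cM$ lets us compute the cardinality of $G(X)$. We can then write a formula for its $k$th smallest element, for each $k$. So finitely many queries to $\Rat(\cM)$ decide $\cS$-definability.

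If $\Z$ is $\cM$-definable, the same argument with Corollary~\ref{co:defL} decides $\cL$-definability. Suppose that it is not. By \cite{BC21}, if $X$ is $\cL$-definable but not $\cS$-definable, then $\Z$ is definable in $\langle\R,+,<,1,X\rangle$. Hence the two problems coincide for $\cM$.

Conversely, a singleton $\{t\}$ is definable in $\cS$, or in $\cL$, exactly when $t\in\Q$.
\end{proof}

\begin{corollary}\label{co:finitedim}
If $\cM$ is decidable and its definable reals span a finite-dimensional vector space over $\Q$, then $\cS$-definability and $\cL$-definability are decidable for $\cM$-definable relations.
\end{corollary}

\begin{proof}
Fix formulas for a basis $e_1=1,e_2,\dots,e_k$ of this space. Given a definable real $t$, search for rationals $r_j$ such that $t=\sum r_je_j$ holds in $\cM$. Then $t\in\Q$ if and only if $r_j=0$ for all $j\ge2$.
\end{proof}

The structures treated in \cite[Section 6]{BC22} fall under the case of dimension $1$. For an example of higher dimension, let $\beta$ be a Pisot number. A relation is \emph{$\beta$-recognizable} if a B\"uchi automaton accepts exactly the base-$\beta$ expansions of its elements. The relation $\{\beta\}$ is of this kind, so (RP) fails when $\beta\notin\Z$.

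\begin{corollary}
For every Pisot number $\beta$, it is decidable whether a given $\beta$-recognizable relation, of any arity, is polyhedral, whether it is $\cS$-definable, and whether it is $\cL$-definable.
\end{corollary}

\begin{proof}
By Charlier, Leroy and Rigo \cite{CLR}, the $\beta$-recognizable relations are exactly those definable in the expansion of $\cS$ by the base-$\beta$ digit predicates. The translations between formulas and automata are effective, so this expansion is decidable. A recognizable singleton has an ultimately periodic expansion. Hence all definable reals lie in the number field $\Q(\beta)$, and Theorem~\ref{th:dec} and Corollary~\ref{co:finitedim} apply.
\end{proof}

\subsection{Decidable structures with undecidable definability problems}

If $\cM$ is decidable, then $\Rat(\cM)$ is computably enumerable. There is no other restriction on its degree, even in a finite signature.

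\begin{theorem}\label{th:undec}
For every computably enumerable set $W$ of positive integers there is $P\subseteq(0,1]$ such that $\cM_W=\langle\R,+,<,\Z,P\rangle$ is decidable, while $\cS$-definability and $\cL$-definability of $\cM_W$-definable relations are both Turing equivalent to $W$.
\end{theorem}

The set $P$ will be the range of the sequence given by the next lemma.

\begin{lemma}\label{le:sequence}
There are positive reals $p_0=1,p_1,p_2,\dots$ with $(i+2)p_{i+1}\le p_i$ such that:
\begin{enumerate}
\item the sign of a rational linear combination of the $p_i$ is computable from its coefficients;
\item $p_i\in\Q$ for $i\in W$, and the $p_i$ with $i\notin W$, including $p_0$, are linearly independent over $\Q$.
\end{enumerate}
\end{lemma}

\begin{proof}
We shrink closed intervals with rational endpoints, starting from $J_0=\{1\}$ and $J_i=[2^{-i^2-1},2^{-i^2}]$ for $i\ge1$. These initial intervals guarantee the inequalities. Enumerate the rational linear forms $\ell_0,\ell_1,\dots$ in variables $t_0,t_1,\dots$.

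At stage $s$, first replace $J_i$ by its midpoint for each $i$ that enters $W$ at this stage. Next suppose that $\ell_s$ involves a variable whose interval is not a point. Then $\ell_s$ is nonconstant on the product of the intervals. Shrink the finitely many intervals involved, reducing no further one to a point, so that $\ell_s$ has no zero on the product. If $\ell_s$ involves no such variable, it is a known rational constant on the product. In both cases its sign is now determined.

Choose $p_i$ in the intersection of the successive intervals $J_i$. Then (1) holds. If $i\notin W$ and $i\ne0$, the interval $J_i$ is not a point at any stage, so no form involving $t_i$ vanishes at $(p_0,p_1,\dots)$. This gives (2).
\end{proof}

Let $P=\{p_i\mid i\ge0\}$ and let $\Lambda$ be its span over $\Q$. The following quantifier elimination is a simple linear version of those of van den Dries \cite{vdD} for the powers of two and of Friedman and Miller \cite{FM} for fast sequences. We give the proof because we need a computable set of axioms.

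\begin{lemma}\label{le:QE}
The structure $\langle\R,+,<,1,P\rangle$ is decidable, and its definable reals belong to $\Lambda$.
\end{lemma}

\begin{proof}
Add symbols for $0$, for multiplication by each rational, and for two functions $\lambda$ and $\mu$. Let $T$ consist of the following axioms.
\begin{enumerate}
\item[(T1)] The structure is an ordered $\Q$-vector space, and $1\in P\subseteq(0,1]$. For $x>0$, $\lambda(x)$ is the largest element of $P$ strictly below $x$. For $p\in P\setminus\{1\}$, we have $\mu(p)\in P$ and $\lambda(\mu(p))=p$. Elsewhere $\lambda$ and $\mu$ take the value $0$.
\item[(T2)] For each $i\ge0$: if $p\in P$ and $p\le\lambda^i(1)$, then $(i+2)\lambda(p)\le p$.
\item[(T3)] Each rational combination $\sum r_i\lambda^i(1)$ has the sign of the real number $\sum r_ip_i$.
\end{enumerate}
This set of axioms is computable, and it holds in a definitional expansion of our structure.

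In a model of $T$, each $x\in(0,1]$ lies in the interval $(\lambda(p),p]$ for $p=\mu(\lambda(x))$. This gives a test for embeddings. A strictly increasing linear map from a substructure into a model is an embedding as soon as it fixes $1$, sends elements of $P$ into $P$, and commutes with $\lambda$ on them.

To prove quantifier elimination, take models $\cM,\cN$ of $T$ with $\cN$ $|\cM|^+$-saturated, and an embedding $e$ of a proper substructure $D$ of $\cM$ into $\cN$. It suffices to extend $e$ to a larger substructure.

\medskip\noindent\underline{Case 1: $P^{\cM}\subseteq D$.}
For any $b\notin D$, the space $D+\Q b$ is a substructure. Send $b$ to an element realizing the image of its cut in $D$, and apply the test.

\medskip\noindent\underline{Case 2: there is $q\in P^{\cM}\setminus D$.}
Since $D$ contains $1$ and is closed under $\lambda$ and $\mu$, all the iterates $q_k=\lambda^k(q)$ for $k\in\Z$, where $\lambda^{-1}=\mu$, belong to $P\setminus D$. They lie below every $\lambda^i(1)$, so by (T2) each $q_{k+1}$ is infinitely smaller than $q_k$. No $a\in D$ lies between two of them, since $\lambda(a)$ would then be one of them. Hence each positive $a\in D$ is either infinitely larger than all the $q_k$ or infinitely smaller than all of them.

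It follows that in a nontrivial finite sum $x=a+\sum r_kq_k$, with $a\in D$ and $r_k\in\Q$, one term $t$ is infinitely larger in absolute value than the others. The sign of $x$ is therefore determined by $a$, the $r_k$ and the cut of $q$ in $D$.

Let $D'=D+\sum_k\Q q_k$ and $P'=(P\cap D)\cup\{q_k\mid k\in\Z\}$. If the above $x$ is positive, then $t/2<x<2t$. By (T2), the interval $[t/2,2t]$ contains finitely many elements of $P$, so $\lambda(x)=\lambda^j(2t)$ for some $j\ge1$. Now $\lambda(2t)$ belongs to $D$ if $t=a$, and to $\{q_k,q_{k+1}\}$ if $t=r_kq_k$. Thus $\lambda(x)\in P'$. If $x\in P$, it follows that $x=\mu(\lambda(x))\in P'$. So $D'$ is a substructure, and $P\cap D'=P'$.

Whenever $a<q<b$ with $a,b\in D$, the element $e(\lambda(b))$ of $P^{\cN}$ lies strictly between $e(a)$ and $e(b)$. By saturation, some $q'\in P^{\cN}$ realizes the image of the cut of $q$. The above description of signs applies to $q'$ over $e(D)$ as well. By the test, the assignment $q_k\mapsto\lambda^k(q')$ extends $e$ to an embedding of $D'$.

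\medskip
So $T$ has quantifier elimination. The substructure $\Lambda$ of $\R$ is a model of $T$, and it embeds in every model by (T3) and the test. Hence $T$ is complete, and therefore decidable. Moreover $\Lambda$ is an elementary substructure of $\R$, so it contains every definable real.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{th:undec}]
Writing each real as $k+x$, with $k\in\Z$ and $0<x\le1$, interprets $\cM_W$ in the disjoint union of $\langle\Z,+,<\rangle$ and $\langle\R,+,<,1,P\rangle$. By the Feferman--Vaught theorem \cite{FV}, each formula of this union is effectively equivalent to a Boolean combination of formulas about the two parts separately. By Lemma~\ref{le:QE}, it follows that $\cM_W$ is decidable and that its definable reals lie in $\Z+\Lambda=\Lambda$.

By Theorem~\ref{th:dec}, it remains to compare $W$ with $\Rat(\cM_W)$. A formula defining $p_i$ is computable from $i$, and for $i\ge1$ we have $i\in W$ if and only if $p_i\in\Q$. Conversely, given a definable real $t$, search for rationals $r_i$ such that $t=\sum r_ip_i$ holds in $\cM_W$. By Lemma~\ref{le:sequence}, $t$ is rational if and only if every $i\ge1$ with $r_i\ne0$ belongs to $W$.
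\end{proof}

\end{document}
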